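# Kernelization of Directed Steiner Tree on Sparse Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directed Steiner Tree (DST) is fixed-parameter tractable on digraphs that exclude a topological minor, even when only the non-terminals of the solution are counted. We study when it can be preprocessed to polynomial size. Polynomial kernels are known for undirected planar and bounded-genus graphs, but to our knowledge none was known for digraphs, even planar acyclic ones.

We prove that DST, parameterized by the size of the solution, has a deterministic polynomial kernel on every class of digraphs excluding a fixed minor. More strongly, one subgraph of polynomial size preserves the optimum for every choice of root and terminals from a given set, provided this optimum is small. Among classes closed under topological minors, excluding a minor is exactly the condition for a polynomial kernel, unless NP ⊆ coNP/poly. For acyclic minor-free digraphs we also obtain a polynomial kernel in the number of non-terminals alone.

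## 1 Introduction

The Steiner Tree problem asks for a smallest tree connecting a given set of terminals in a graph. It is NP-hard already on planar graphs [9], and it has long served as a test case for parameterized algorithms. A *polynomial kernel* for a parameterized problem is a polynomial-time algorithm that replaces an instance by an equivalent one whose size is polynomial in the parameter. If the output may be an instance of another problem, it is called a *polynomial compression*. We consider the directed problem.

> **Directed Steiner Tree (DST)**  **Parameter:** $p$
> **Input:** A digraph $D$, a root $r$, a set $T\subseteq V(D)\setminus\{r\}$ of terminals, and an integer $p$.
> **Question:** Does $D$ contain an arborescence rooted at $r$ that contains $T$ and has at most $p$ arcs?

We write $k=p-|T|$ for the number of non-terminals, other than $r$, that a solution may use. Jones, Lokshtanov, Ramanujan, Saurabh and Suchý [11] showed that DST is fixed-parameter tractable in $k$ on digraphs excluding a topological minor, and W[2]-hard on digraphs of degeneracy 2. We locate the corresponding border for kernelization. Our results are the following, where $h$ is any fixed integer.

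1. Given a $K_h$-minor-free digraph with positive integer weights, a vertex set $Z$ and a bound $L$, we find a subgraph with $(|Z|+L)^{O(1)}$ arcs that preserves all optima of weight at most $L$ with root and terminals in $Z$ (Theorem 9).
2. DST has a deterministic kernel of size $p^{O(1)}$ on $K_h$-minor-free digraphs. It can be solved there deterministically in time $2^{O(\sqrt p\log p)}+n^{O(1)}$ (Corollary 10).
3. On a class closed under topological minors, DST has a polynomial kernel if and only if the class excludes a minor, unless NP ⊆ coNP/poly (Theorem 11).
4. On $K_h$-minor-free digraphs, DST compresses to size $(k\ell)^{O(1)}$, where $\ell$ bounds the directed paths of terminals inside a strong component (Theorem 12). For acyclic digraphs $\ell=1$.

The proof finds a small vertex set that cuts every optimal solution into pieces with a bounded number of leaves. Such pieces can be listed by brute force.

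The main step is a lemma about digraphs drawn in a disc. We record four boundary vertices and four distances for a part of a solution, and call this its *signature*. For each signature we store a few disjoint connected subgraphs, together with shortest paths from them to the four boundary vertices. If a sufficiently branching part of an optimal solution avoided everything stored, one of these paths would yield a cheaper solution. This bounds the Strahler number of the pieces, and the bound extends to nearly embeddable graphs. A second argument, valid in all minor-free digraphs, then bounds the number of leaves.

**Related Results.** DST is fixed-parameter tractable in $|T|$ by the algorithm of Dreyfus and Wagner [4]. On general graphs, Steiner Tree has no polynomial kernel in $p$ unless NP ⊆ coNP/poly [3].

The closest earlier work is by Pilipczuk, Pilipczuk, Sankowski and van Leeuwen [15]. They gave a kernel with $O(p^{142})$ edges for undirected planar graphs, and extended it to bounded genus. Suchý [17] extended the planar kernel to the parameter $k$. The proof in [15] recursively cuts the graph into regions of decreasing perimeter. It uses the fact that the perimeter of a region connects any terminals lying on it, which is false in a digraph.

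We take two ideas from [15]. One is to cut the surface open along a small subgraph. The other is that an outermost path of a plane tree can be replaced by a path crossing all the branches that hang from it. Building a minor from directed balls, as in Lemma 4, resembles an argument of Le and Wulff-Nilsen [12].

Approximate kernels for the parameter $k$ were studied by Dvořák et al. [5]. Randomized subexponential algorithms in $p$ follow from pattern covering [8, 13].

## 2 Preliminaries

The integer $h$ is fixed. Constants hidden in $O(\cdot)$ and degrees of polynomials may depend on it. Minors, drawings, adjacency and connectivity in a digraph refer to its underlying undirected graph. We write $\mathrm{dist}(u,v)$ for the least weight of a directed path from $u$ to $v$.

In Sections 3.1–3.4, $D$ is a $K_h$-minor-free digraph with positive integer arc weights, and $L$ is a positive integer. "Polynomial time" means polynomial in $L$ and the size of $D$.

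**Arborescences.** For an arborescence $J$, let $J_v$ be the subarborescence formed by $v$ and its descendants. Let $J[u,v]$ be the path between $u$ and $v$, ignoring directions. A vertex is *inner* if it is neither the root nor a leaf, and *branching* if it has at least two children. Two vertices are *incomparable* if neither is an ancestor of the other.

For $W\subseteq V(D)$, a *$W$-tree* is an arborescence $J$ in $D$ of weight at most $L$ such that:

- its root has exactly one child;
- its root and leaves lie in $W$, and its inner vertices do not;
- no lighter subgraph of $D$ contains directed paths from the root of $J$ to all leaves of $J$.

A $W$-tree has at most $L$ arcs.

Suppose an arborescence has its root and leaves in $W$. Splitting it at all its vertices in $W$ gives arc-disjoint arborescences, each with one arc at its root and no inner vertex in $W$. We call them its *$W$-pieces*. An inner vertex of a piece keeps all its children. Replacing a piece by something lighter would improve the whole, so we have the following.

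**Observation 1.** *Let $J$ be a minimum-weight arborescence for a root and a terminal set in $Z$, of weight at most $L$. Then the $Z$-pieces of $J$ are $Z$-trees. If $Z\subseteq W$, then the $W$-pieces of a $Z$-tree are $W$-trees.*

**Rank.** The *rank* (Strahler number) of an arborescence is the largest $d$ such that it contains a subdivision of the complete binary arborescence of depth $d$. Equivalently, a leaf has rank $0$, and the rank of $J_v$ is the largest rank below a child of $v$, plus one if two children attain it. The rank is less than the number of leaves, and it does not increase on passing to a subarborescence.

**Lemma 2.** *Let $J$ be an arborescence.*

*(a) If $J$ is the union of $m$ subarborescences that contain its root and have rank at most $d$, then $\operatorname{rank}J<m(d+1)$.*

*(b) If a subarborescence $J'$ contains the root and all components of $J-J'$ have rank at most $d$, then $\operatorname{rank}J\le \operatorname{rank}J'+d+1$.*

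*(c) Order the leaves of $J$ arbitrarily. If $\operatorname{rank}J\ge 2q\ge2$, then for some leaf $v$ there are $q$ vertex-disjoint paths in $J$, each joining a leaf before $v$ to a leaf after $v$.*

*Proof.* (a) Call the subarborescences $J^i$, and give the empty tree rank $-1$. We show from the leaves upwards that
$$\operatorname{rank}J_v+1\le\sum_i(\operatorname{rank}J^i_v+1).$$
This is clear if $v$ is a leaf or has a child of the same rank. Otherwise two children $u,u'$ have rank one less. Choose $i$ with $u\in J^i$. Then $J^i_v$ has larger rank than at least one of $J^i_u$ and $J^i_{u'}$, and we apply induction at that child.

(b) Take a subdivided complete binary arborescence of depth $d+1+e$ in $J$. Its nodes at depth $e$ have rank greater than $d$ in $J$, so they lie in $J'$. Hence $\operatorname{rank}J'\ge e$.

(c) For $q=1$ there are at least four leaves, which suffices. If $\operatorname{rank}J\ge2q+2$, take three incomparable vertices whose subtrees have rank at least $2q$. Apply induction to each subtree, and number the subtrees in the order of the three leaves obtained. Keep the leaf $v$ and the $q$ paths of the second subtree. The first subtree has a leaf before $v$ and the third has a leaf after $v$. The path between these two leaves avoids the second subtree. ∎

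**Tree Decompositions.** We write a tree decomposition as $(M,\beta)$. The *adhesion set* of an edge $st$ of $M$ is $\beta(s)\cap\beta(t)$. The *torso* of $t$ is the graph induced by $\beta(t)$, with each adhesion set at $t$ made into a clique.

We use the following standard fact. Closing a set of nodes of a rooted tree under lowest common ancestors at most doubles its size, and every component of the tree minus the closed set has at most two neighbors in that set.

A graph $H$ is *$a$-nearly embeddable* if it has a set $A$ of at most $a$ *apices* such that $H-A$ is an edge-disjoint union $H_0\cup H_1\cup\dots\cup H_q$, with $q\le a$, as follows.

- $H_0$ is drawn in a surface of Euler genus at most $a$.
- The *vortices* $H_1,\dots,H_q$ are vertex-disjoint, and they are associated with disjoint closed discs in the surface.
- The disc of $H_i$ meets $H_0$ exactly in the *society vertices* $V(H_0)\cap V(H_i)$. These lie on its boundary, say in the order $u_1,\dots,u_m$.
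- $H_i$ has a path decomposition $(B_1,\dots,B_m)$ with $u_j\in B_j$ and $|B_j|\le a$.

**Theorem 3** (Robertson and Seymour [16]; algorithmic versions in [2, 10]). *There is a constant $a=a(h)$ such that every $K_h$-minor-free graph has a tree decomposition with adhesion sets of size at most $a$ and $a$-nearly embeddable torsos. The decomposition and the near-embeddings can be computed in polynomial time.*

## 3 DST on sparse graphs

We first show that it suffices to cut solutions into pieces of bounded rank. We then bound the rank in a disc, in a torso, and in the whole digraph. The section ends with the matching lower bound.

### 3.1 Solutions of bounded rank

A *twig* of an arborescence is a directed path from a branching vertex, its *base*, to a leaf, with no branching vertex in between.

**Lemma 4.** *Given $W\subseteq V(D)$, one can compute in polynomial time a set $W'\supseteq W$ of size $(|W|+L)^{O(1)}$ with the following property. For every $W$-tree $J$ and every component of $J-W'$, fewer than $h$ twigs of $J$ have their base in that component.*

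*Proof.* A signature consists of distinct vertices $x_1,\dots,x_h\in W$ and integers $\delta_1,\dots,\delta_h\in[1,L]$. Put
$$N_i=\{v:\mathrm{dist}(v,x_i)<\delta_i\}.$$
Discard the signature if $x_i\in N_j$ for some $i\ne j$. Otherwise let $N_i'$ be the component containing $x_i$ of the subgraph induced by $N_i\setminus\bigcup_{j\ne i}N_j$. The sets $N_i'$ are connected and pairwise disjoint.

A *witness* is a connected subgraph that avoids all the sets $N_i$ and has a neighbor in each $N'_i$. We choose disjoint witnesses greedily. Delete the sets $N_i$ and all earlier witnesses. Look for vertices $y_1,\dots,y_h$ such that $y_i$ has a neighbor in $N_i'$ and is within $L$ edges of $y_1$ in the remaining underlying graph. The union of the connecting paths is the next witness. This process stops before $h$ witnesses are found, since $h$ of them would give a $K_{h,h}$ minor and hence a $K_h$ minor. Let $W'$ consist of $W$ and the witnesses of all signatures.

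Suppose that $h$ twigs of a $W$-tree $J$ have their bases in one component $C$ of $J-W'$. Let the $i$-th twig end in $x_i$ and have weight $\delta_i$. All its vertices except the base lie in $N_i$. No other vertex of $J$ lies in $N_i$, since otherwise we could replace the twig by a lighter path from that vertex.

Hence the $i$-th twig, without its base, lies in $N_i'$. The smallest subtree of $C$ containing the bases is then a witness with at most $L$ edges. It avoids $W'$, so the greedy process could have continued. This is a contradiction. ∎

**Lemma 5.** *Fix $d$. Given $W$, one can compute in polynomial time a set $W^*\supseteq W$ of size $(|W|+L)^{O(1)}$ such that, for every $W$-tree of rank at most $d$, all its $W^*$-pieces have at most $(d+1)h$ leaves.*

*Proof.* Let $W_0=W$, obtain $W_j$ from $W_{j-1}$ by Lemma 4, and put $W^*=W_{d+1}$. Let $J^0$ be a $W$-tree of rank at most $d$, and let $J^j$ be a $W_j$-piece of $J^{j-1}$. Let $e_j$ count the arcs $(y,v)$ of $J^j$ such that $y$ is branching in $J^j$ and $\operatorname{rank}J^0_v<j$. Thus $e_0=0$.

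Take an arc counted by $e_j$. Follow $J^{j-1}$ down from $v$ to the first vertex $y'$ that is a leaf or is branching in $J^{j-1}$; possibly $y'=v$.

- If $y'$ is a leaf, the arc begins a twig of $J^{j-1}$. By Lemma 4 this happens for fewer than $h$ arcs.
- If $y'$ is branching, it has a child of smaller rank than its own in $J^0$. The arc to that child is counted by $e_{j-1}$.

Different arcs give different vertices $y'$, so $e_j\le e_{j-1}+h$. Finally, $e_{d+1}$ counts all arcs leaving branching vertices of $J^{d+1}$. This bounds the number of leaves, unless there is only one leaf. ∎

### 3.2 Solutions in a disc

Let $G$ be a digraph with positive integer weights, drawn in a closed disc so that only vertices lie on the boundary. Distances in this subsection are taken in $G$. We isolate the consequence of optimality that we need, so that it can later be applied inside a torso.

An arborescence $J$ in $G$ is *taut* if the following conditions hold.

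- $J$ has at most $L$ arcs, and its leaves are exactly its vertices on the boundary.
- $\mathrm{dist}(y,x)\le L$ whenever $x$ is a descendant of $y$.
- **(Exchange.)** Let $w$ be a proper descendant of $y$, and let $\sigma$ be a directed path from a vertex of $J-J_y$ to $w$. Suppose that $\sigma$ meets $J[y,x]-J[y,w]$ for every leaf $x$ of $J_y$ outside $J_w$. Then $\sigma$ has weight at least $\mathrm{dist}(y,w)$.

The last condition describes a path $\sigma$ that could take over the role of $J[y,w]$.

**Lemma 6.** *Suppose $G$ has $b$ boundary vertices. One can compute in polynomial time a set $X$ of $O(b^4L^6)$ vertices, including the boundary vertices, with the following property. For every taut $J$, no component of $J-X$ contains six pairwise incomparable vertices.*

*Proof.* A signature consists of boundary vertices $x_i$ and integers $\delta_i\in[1,L]$ for $i\in\{1,2,4,5\}$. A *witness* for it is a connected subgraph containing vertices $u_i$ with $\mathrm{dist}(u_i,x_i)\le\delta_i$ for these four indices.

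For each signature we greedily choose up to $L+2$ disjoint witnesses. In each step we look for suitable vertices $u_1,u_2,u_4,u_5$ that are within $L$ edges of $u_1$ in the underlying graph minus the earlier witnesses, and we take the connecting paths. We stop early only if no such vertices exist.

The set $X$ consists of the boundary vertices, the chosen witnesses, and, for each witness, a shortest directed path in $G$ from each $u_i$ to $x_i$. There are at most $(bL)^4$ signatures, and each contributes $O(L^2)$ vertices.

**Correctness.** Suppose that $y_0,\dots,y_5$ are pairwise incomparable and lie in one component of $J-X$. Let $C$ be the smallest subtree containing them. Then $C$ avoids $X$, and $C\cap J_{y_i}=\{y_i\}$.

Both $J_{y_i}$ and $J-J_{y_i}$ are connected, so the leaves of $J_{y_i}$ are consecutive among the leaves of $J$ around the boundary. Number the $y_i$ so that these six intervals occur in clockwise order. Choose a leaf $x_i$ from the $i$-th interval as follows:

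- $x_1$ and $x_4$ are the last leaves of their intervals;
- $x_2$ and $x_5$ are the first leaves of their intervals;
- $x_0$ and $x_3$ are arbitrary.

Put $P_i=J[y_i,x_i]$ and $\delta_i=\mathrm{dist}(y_i,x_i)$.

*Claim. A directed path from $P_0$ to $x_1$ that avoids $C$ and $P_3$ has weight at least $\delta_1$. A directed path from $P_3$ to $x_2$ that avoids $C$ and $P_0$ has weight at least $\delta_2$.*

The two statements are mirror images, so we prove the first. Let the path start at $z$, let $w$ be its first vertex on $P_1$, and let $\sigma$ be its part from $z$ to $w$. We have $z\ne y_0$ and $w\neq y_1$, because the path avoids $C$.

Let $x$ be a leaf of $J_{y_1}$ outside $J_w$. By the choice of $x_1$, the leaves $x_0,x,x_1,x_3$ are distinct and occur in this order. Therefore $J[x,x_3]$ meets the connected subgraph
$$J[x_0,z]\cup\sigma\cup J[w,x_1].$$
It is disjoint from $J[x_0,z]$ and from $J[w,x_1]$, so it meets $\sigma$ in a vertex other than $w$. Since $\sigma$ avoids $C$ and $P_3$, this vertex lies on $J[y_1,x]$. It is not on $P_1$, by the choice of $w$.

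The exchange condition now shows that $\sigma$ has weight at least $\mathrm{dist}(y_1,w)$. The whole path has weight at least $\mathrm{dist}(y_1,w)+\mathrm{dist}(w,x_1)\ge\delta_1$. This proves the claim.

The tree $C$ is a witness for the signature $(x_i,\delta_i)_{i\in\{1,2,4,5\}}$. It has at most $L$ edges and avoids $X$. Hence the greedy process for this signature found $L+2$ disjoint witnesses. As $J$ has at most $L+1$ vertices, one of these witnesses, say $U$, is disjoint from $J$.

The path $\gamma=J[x_0,x_3]$ consists of $P_0$, a path in $C$, and $P_3$. It divides the disc into two sides. One side contains $x_1,x_2$, and the other contains $x_4,x_5$. The witness $U$ lies strictly within one side. Shifting all indices by three if necessary, we may assume that it lies on the side of $x_4,x_5$.

The stored paths from $u_1$ to $x_1$ and from $u_2$ to $x_2$ must then meet $\gamma$. They avoid $C$, since they lie in $X$. For $i=1,2$, let $Q_i$ be the part of the stored path that starts at its last vertex on $\gamma$. Since $u_i\notin J$ and weights are positive, $Q_i$ has weight strictly less than $\delta_i$.

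By the claim, $Q_1$ starts on $P_3$ and $Q_2$ starts on $P_0$. Both paths lie in the closed side containing $x_1,x_2$. On the boundary of that side, the start of $Q_2$, then $x_1$, then $x_2$, then the start of $Q_1$ occur in this order. So $Q_1$ and $Q_2$ share a vertex.

Exchange their tails at this vertex. We obtain a directed walk from $P_0$ to $x_1$ and a directed walk from $P_3$ to $x_2$. Both avoid $C$ and meet $\gamma$ only in their first vertices. Their total weight is less than $\delta_1+\delta_2$, so one of them contradicts the claim. ∎

### 3.3 Solutions in a torso

We need to cut a surface into discs, each of which touches the vortices only a bounded number of times.

**Lemma 7.** *Let $G$ be a loopless triangulation of a surface of Euler genus $g$, with diameter $\Delta$, and let $\mathcal M$ be a nonempty set of its triangles. One can compute a connected subgraph $F$ with $O((|\mathcal M|+g)\Delta)$ edges that contains the edges of all triangles in $\mathcal M$. Every face of $F$ is an open disc whose boundary walk visits each vertex at most $2g+3$ times.*

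*Proof.* Let $R$ be a breadth-first spanning tree. The tree–cotree decomposition [6] partitions the other edges into the duals of a spanning tree $R^*$ of the dual graph and a set $E_0$ of $g$ edges. The graph $R\cup E_0$ has a single face, which is a disc.

Close $\mathcal M$ under lowest common ancestors in $R^*$. Let $F$ consist of $E_0$, the edges of the triangles in $\mathcal M$, and the smallest subtree of $R$ containing the ends of all these edges. Removing pendant trees from $R\cup E_0$ leaves a single disc face. So $F$ is a connected supergraph of a graph with this property, and all its faces are discs.

Suppose $F$ contains $f$ edges dual to edges of $R^*$. By Euler's formula, $F$ has $f+1$ faces. They therefore correspond to the $f+1$ components left when these edges are removed from $R^*$. Such a component is either a triangle of $\mathcal M$ or is incident with at most two removed edges.

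It follows that a boundary walk traverses edges outside $R$ at most $2g+3$ times. Since $F$ has no vertex of degree one, the parts of the walk between these traversals are non-backtracking walks in $R$. Each is therefore a path. ∎

Fix a decomposition $(M,\beta)$ of $D$ as in Theorem 3.

**Lemma 8.** *Let $t$ be a node of $M$ and let $Y\subseteq\beta(t)$. One can compute in polynomial time a set $W$ with $Y\subseteq W\subseteq\beta(t)$ and $|W|\le(|Y|+L)^{O(1)}$ such that every $W$-piece of a $Y$-tree has rank $O(1)$.*

*Proof.* Let $H$ be the torso of $t$, and call the vertices of $\beta(t)$ *torso vertices*. A vortex with fewer than three society vertices has at most $2a$ vertices. We turn these into apices, increasing the constant $a$. By Observation 1 we may add all apices to $Y$. We may ignore trees with at most $a$ leaves, as their rank is less than $a$.

**Projections.** Let $J$ be an arborescence whose root and leaves are torso vertices, and whose root has one child. Its *projection* $\bar J$ consists of the torso vertices of $J$, each attached to its nearest proper ancestor that is a torso vertex.

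The neighbors in $J$ of a component of $J-\beta(t)$ lie in one adhesion set. Thus there are at most $a$ of them, and they form a clique in $H$. It follows that the arcs of $\bar J$ are edges of $H$. If $J$ has more than $a$ leaves, then it has inner torso vertices. These induce a connected subgraph of $H$, and every leaf is adjacent to one of them.

**Cutting the surface.** Delete from $H_0$ every vertex that is more than $L$ edges away, in $H_0$, from both $Y$ and the society vertices. A $Y$-tree with more than $a$ leaves uses no deleted vertex. Indeed, it has a leaf that is not an apex, and each of its inner torso vertices is joined to that leaf by a path in $H-A$ with at most $L$ edges. If nothing remains of $H_0$, we return $W=Y$.

In the disc of each vortex, add a *center* joined to every society vertex $u_j$ by a *spoke*. Add the cycle $u_1\dots u_m$ around the disc. Extend the drawing to a loopless triangulation by adding edges and dummy vertices outside these discs, with each dummy vertex within two edges of an old vertex. Every vertex is now within $L+3$ edges of a center or a vertex of $Y$. As the triangulation is connected, its diameter is $O((|Y|+1)L)$.

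Apply Lemma 7 to a set containing the following triangles:

- for each vertex of $Y$ in $H_0$, a triangle containing it;
- for each vertex of $Y$ in a vortex, a triangle containing the spoke to some $u_j$ whose bag $B_j$ contains that vertex;
- for each vortex, the triangle formed by the center, $u_m$ and $u_1$.

To the resulting graph $F$, add the spoke of every society vertex that lies in $F$. Such a spoke divides a disc into two discs and gives each one part of the divided corner. Hence every face of $F$ is still a disc with at most $a(2a+3)$ corners at centers.

Call an index $j$ of a vortex, and its bag $B_j$, *marked* if its spoke belongs to $F$. A *sector* is the set of indices strictly between two consecutive marked indices. The bags at these two indices are its *end bags*. The spokes of a sector lie in one corner of one face, so every face has $O(1)$ sectors.

Let $W_1$ be the union of $Y$, $V(F)\cap V(H_0)$, and all marked bags. Every vortex vertex in $W_1$ lies in a marked bag. Every other vortex vertex occurs only in the bags of a single sector.

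Assign each remaining vertex of $H-W_1$ to a face of $F$: the face containing it if it is in $H_0$, and the face of its sector if it is in a vortex. These rules agree on society vertices, and adjacent vertices get the same face.

**The set $W$.** For each face $\Phi$ we define a digraph $G_\Phi$, drawn in the closed disc obtained by cutting along $F$. Its interior vertices are the vertices of $H_0$ inside $\Phi$ that belong to no vortex. Its boundary vertices are the corners of $\Phi$ at vertices of $H_0$.

Suppose an edge of $H_0$ drawn in $\Phi$ joins an interior vertex $u$ to a vertex $v$ of $G_\Phi$. We include the arc $(u,v)$ if $D$ has a directed $u$–$v$ path with no torso vertex other than its ends. The weight of the arc is the least weight of such a path.

Apply Lemma 6 to $G_\Phi$, obtaining $X_\Phi$. Let $W$ consist of $W_1$ and the interior vertices of all the sets $X_\Phi$. This set has the required size.

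**Correctness.** Let $J$ be a $W_1$-piece of a $Y$-tree, with more than $a$ leaves. Its inner torso vertices induce a connected subgraph of $H-W_1$, so they are all assigned to one face $\Phi$.

Call a leaf of $J$ *ordinary* if it lies in $F$ and is joined by an edge of $H_0$ to its parent in $\bar J$, this parent being inner. There are only $O(1)$ other leaves. At most $a$ leaves are apices, and at most $a$ are children of the root in $\bar J$. Any further non-ordinary leaf is either entered by a vortex edge, or is a society vertex drawn inside $\Phi$. In both cases it occurs in a bag of a sector of $\Phi$. It also occurs in a marked bag, so it belongs to an end bag of that sector.

Let $J^\circ$ be the union of the root and the paths from the root to the non-ordinary leaves and to the inner vertices lying in vortices.

*Claim 1. $J^\circ$ has rank $O(1)$.*

Let $v$ be a leaf of $J^\circ$ that is an inner vertex of $J$. All inner torso vertices strictly below $v$ are outside the vortices, and all leaves below $v$ are ordinary. A path of $\bar J$ from $v$ down to a leaf therefore lies in $H_0$. So $v$ is a society vertex $u_j$, with $j$ in a sector of $\Phi$. This path and the spoke of $v$ form a simple curve $\Gamma_v$ that cuts $\Phi$ into two sides.

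Consider a vertex assigned to $\Phi$ that is neither on $\Gamma_v$ nor in $B_j$. If it is in $H_0$, give it the side on which it is drawn. If it is in a vortex, give it the side containing the spokes of the bags in which it occurs. The indices of these bags form an interval of one sector, and the spoke of $v$ is not among them, so this is well defined. Adjacent vertices get the same side.

Now fix a sector, and order by index the leaves of $J^\circ$ of the above kind that belong to it. Let $v=u_j$ be one of them, and take a path of $J$ from an earlier one to a later one. Its torso vertices form a path in $H-W_1$. It avoids $\Gamma_v$, because it contains no vertex of $J_v$. The spokes of its ends lie on opposite sides of $\Gamma_v$. Hence it meets $B_j$.

There are thus at most $a$ vertex-disjoint paths of this kind. By Lemma 2(c), the subarborescence spanned by the root and these leaves has rank at most $2a+1$. There are $O(1)$ sectors and $O(1)$ non-ordinary leaves, so Lemma 2(a) proves the claim.

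*Claim 2. If $u$ is an inner torso vertex of $J$ outside $J^\circ$, then $\bar J_u$ is taut in $G_\Phi$.*

By the definition of $J^\circ$, the tree $\bar J_u$ is an arborescence in $G_\Phi$ whose boundary vertices are exactly its leaves. It has at most $L$ arcs. For a vertex $y$ and a descendant $w$, the distance from $y$ to $w$ in $G_\Phi$ is at most the weight of $J[y,w]$, and hence at most $L$.

Let $y,w,\sigma$ be as in the exchange condition. Remove the arcs of $J[y,w]$ from $J$, and add the paths of $D$ represented by the arcs of $\sigma$. The start of $\sigma$ is outside $J_y$, so it is still reachable from the root, and so is all of $\sigma$.

Leaves outside $J_y$ are unaffected, and leaves of $J_w$ are reached through $w$. Every other leaf has an ancestor on $\sigma$ that is not an ancestor of $w$, and the path from that ancestor to the leaf is intact. Thus all leaves remain reachable. Since $J$ is a $W_1$-tree, $\sigma$ weighs at least as much as $J[y,w]$. This proves the claim.

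Finally, let $J'$ be a $W$-piece of $J$, and let $C$ be a component of $J'-J^\circ$. Let $I$ be the set of torso vertices of $C$ that are inner in $J'$.

The set $I$ has at most $a$ topmost members: there is only one, or they are neighbors of one component of $J-\beta(t)$. For each topmost member $u$, the members of $I$ in $J_u$ lie in one component of $\bar J_u-X_\Phi$. By Claim 2 and Lemma 6, no six of them are pairwise incomparable.

So $I$ is covered by at most $5a$ paths starting at the root of $C$. Every subtree hanging from these paths contains no vertex of $I$, and therefore has at most $a$ leaves. Lemma 2(b) gives $\operatorname{rank}C\le6a$. The intersection $J'\cap J^\circ$ is empty or is a subarborescence containing the root of $J'$. Claim 1 and Lemma 2(b) now give $\operatorname{rank}J'=O(1)$. ∎

### 3.4 DST on minor-free graphs

**Theorem 9.** *Fix $h$. Let $D$ be a $K_h$-minor-free digraph with positive integer arc weights, let $Z\subseteq V(D)$, and let $L$ be a positive integer. In deterministic time polynomial in $L$ and the size of $D$, one can compute a subgraph $D'$ with $(|Z|+L)^{O(1)}$ vertices and arcs that has the following property.*

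*For every $\rho\in Z$ and $S\subseteq Z$, if $D$ has an arborescence of weight at most $L$ that is rooted at $\rho$ and contains $S$, then $D'$ contains a minimum-weight such arborescence.*

*Proof.* For each vertex of $Z$, mark one node of $M$ whose bag contains it. Close the marked set under lowest common ancestors. Let $E_1$ be the set of edges of $M$ that are incident with a marked node and lie on a path between two marked nodes. Then $|E_1|=O(|Z|)$. Let $W_0$ consist of $Z$ and the adhesion sets of the edges in $E_1$. Every vertex of $W_0$ lies in the bag of a marked node.

Consider a $W_0$-tree with at least one inner vertex. Its inner vertices form a connected set that avoids these adhesion sets. They therefore occur in only one component of $M-E_1$. Its root and leaves are adjacent to inner vertices, so they also occur in that component. There are two cases.

- The component has no marked node. Then it is incident with at most two edges of $E_1$, and the root and leaves lie in their adhesion sets. The tree has at most $2a$ leaves.
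- The component contains a marked node $t$. Then $t$ is unique, and every path from the component to another marked node passes through $t$. The root and leaves lie in $\beta(t)$.

For every marked $t$, apply Lemma 8 with $Y=W_0\cap\beta(t)$. Let $W$ be the union of $W_0$ and all the resulting sets. Enlarging a set only splits pieces further. Hence all $W$-pieces of $Z$-trees have rank at most some constant $d$.

Apply Lemma 5 to $W$, obtaining $W^*$. All $W^*$-pieces of $Z$-trees now have at most $c=(d+1)h$ leaves, and $|W^*|\le(|Z|+L)^{O(1)}$.

For every root in $W^*$ and every set of at most $c$ terminals in $W^*$, compute a minimum-weight arborescence by the Dreyfus–Wagner algorithm [4]. Keep it if its weight is at most $L$. Let $D'$ be the union of $Z$ and all the kept arborescences. It has $O(|W^*|^{c+1}L)$ vertices and arcs.

Now take a minimum-weight arborescence for $\rho$ and $S$, of weight at most $L$. By Observation 1, its $W^*$-pieces are pieces of $Z$-trees, so each has at most $c$ leaves. Replace each piece by the kept arborescence for its root and leaves. The union lies in $D'$, has no greater weight, and contains a directed path from $\rho$ to every vertex of $S$. ∎

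For planar digraphs Theorem 3 is not needed, since a single bag with no apices or vortices suffices.

**Corollary 10.** *On $K_h$-minor-free digraphs, DST has a deterministic kernel of size $p^{O(1)}$ that is a subgraph of the input and has the same parameter. The problem can be solved deterministically in time $2^{O(\sqrt p\log p)}+n^{O(1)}$.*

*Proof.* We may assume $|T|\le p\le n$. Apply Theorem 9 with unit weights, $Z=T\cup\{r\}$ and $L=p$.

For the algorithm we use the following result of [2]. For every $q\ge2$, the vertices of a $K_h$-minor-free graph can be partitioned in polynomial time into $q$ classes such that deleting any one class leaves treewidth $O(q)$. Apply this to the kernel with $q=\lceil\sqrt p\rceil+1$.

Some class contains $O(\sqrt p)$ vertices of a solution. There are $p^{O(\sqrt p)}$ choices for this class and these vertices. For each choice that includes all vertices of $T\cup\{r\}$ in the class, delete the rest of the class. The remaining graph has treewidth $w=O(\sqrt p)$, and standard dynamic programming solves DST on it in time $2^{O(w\log w)}p^{O(1)}$. ∎

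### 3.5 Hardness of DST

The lower bound is a bounded-degree version of the usual reduction from Set Cover.

**Theorem 11.** *Let $\mathcal C$ be a class of graphs closed under topological minors, and consider DST on digraphs whose underlying graph is in $\mathcal C$. If $\mathcal C$ excludes some graph as a minor, the problem has a polynomial kernel. Otherwise it has no polynomial compression, even on acyclic digraphs, unless NP ⊆ coNP/poly.*

*Proof.* The first statement is Corollary 10. If $\mathcal C$ excludes no minor, it contains every graph of maximum degree three, since such a graph is a topological minor whenever it is a minor.

Set Cover, parameterized by the size $n$ of the universe, has no polynomial compression unless NP ⊆ coNP/poly [3]. Take an instance with $n\ge2$, at most $2^n$ sets, and budget $\kappa\le n$. Put $\lambda=4n^2$, and build a digraph from the following parts.

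- A binary out-tree is rooted at $r$ and has one leaf for each set.
- From the leaf of each set starts a path of $\lambda$ arcs. Its end is the root of a binary out-tree with one leaf for each element of the set.
- Each element is a terminal. It is the root of a binary in-tree with one leaf for each set containing it.
- For each set and each of its elements, an arc goes from the corresponding leaf of the out-tree to the corresponding leaf of the in-tree.

All these trees can have depth at most $n$. The digraph is acyclic and has maximum degree three.

A cover by at most $\kappa$ sets gives an arborescence with at most $\kappa\lambda+\kappa n+n(2n+1)<(\kappa+1)\lambda$ arcs. Conversely, a solution with fewer than $(\kappa+1)\lambda$ arcs traverses at most $\kappa$ of the long paths, and the corresponding sets form a cover. We may therefore take $p=(\kappa+1)\lambda-1=O(n^3)$. ∎

## 4 Applications to the number of non-terminals

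We now use the parameter $k$ of [11]. A *solution* is a set $S$ of at most $k$ non-terminals such that every terminal is reachable from $r$ in $D[S\cup T\cup\{r\}]$. We assume $k\geq1$ and begin with the reduction rule of [11], which preserves both the solutions and the excluded minor.

**Rule 1.** *Contract each strong component of $D[T]$ to a single terminal.*

After this rule, let $\ell\ge1$ bound the number of vertices on any directed path of $D[T]$ that lies within one strong component of $D$. We can take $\ell=1$ if $D$ is acyclic, and also if all its arcs come in opposite pairs.

**Theorem 12.** *For a $K_h$-minor-free instance of DST, one can compute in polynomial time a set of $(k\ell)^{O(1)}$ non-terminals that contains a solution whenever one exists. One can also compute an equivalent instance of weighted DST of size $(k\ell)^{O(1)}$.*

*Proof.* Replace every arc $(t,v)$ that leaves a terminal $t$ and joins different strong components by the arc $(r,v)$, discarding loops. Call the result $D_1$. Every solution in $D$ is a solution in $D_1$.

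For the converse, let $S$ be a solution in $D_1$. We show that every terminal is reachable in $D[S\cup T\cup\{r\}]$, by induction along a topological order of the strong components of $D$. On a path from $r$ to a terminal $t'$ in $D_1$, only the first arc can be new. If it replaces $(t,v)$, then $t$ lies in an earlier strong component than $t'$. So $t$ is reachable by induction, and hence so is $t'$.

The digraph $D_1$ excludes $K_{h+1}$ as a minor, because $D_1-r$ is a subgraph of $D$. Moreover, $D_1[T]$ is acyclic, and its directed paths have at most $\ell$ vertices. Let $T_0$ be the set of terminals with no in-neighbor in $T\cup\{r\}$. A set is a solution exactly when it makes all of $T_0$ reachable.

**Reducing the terminals.** A non-terminal *dominates* its out-neighbors. We find $T_1\subseteq T_0$ with $|T_1|<h(2k)^h$ such that any set of at most $k$ non-terminals dominating $T_1$ also dominates $T_0$. This is the standard argument for biclique-free graphs, as in [14].

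Start with $T_1=T_0$. If $T_1$ is too large, put $Q=T_1$ and $X=\emptyset$. While some non-terminal outside $X$ dominates at least $(|Q|-1)/k$ vertices of $Q$, add it to $X$ and restrict $Q$ to its out-neighbors. Each step divides $|Q|$ by at most $2k$. Completing $h$ steps would give a $K_{h,h}$ in $D$, so the process stops earlier, with $|Q|\ge2$.

Pick any $t\in Q$. A set of at most $k$ non-terminals that dominates $Q\setminus\{t\}$ must contain a vertex of $X$, and so it dominates $t$. Remove $t$ from $T_1$ and repeat.

**Weights.** Put $\lambda=|T_1|(k+1)\ell+1$ and $L=(k+1)\lambda-1$. Give weight $\lambda$ to the arcs entering non-terminals and weight $1$ to the arcs entering terminals.

A solution yields an arborescence that is a union of $|T_1|$ paths from $r$ to $T_1$. Each path has at most $(k+1)\ell$ terminals, so the arborescence has weight at most $L$.

Conversely, take an arborescence of weight at most $L$ that is rooted at $r$ and contains $T_1$. It has at most $k$ non-terminals other than $r$. They are all reachable from $r$, and they dominate $T_1$, hence $T_0$. So they form a solution.

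Now apply Theorem 9 to $D_1$, with $h+1$ in place of $h$ and $Z=T_1\cup\{r\}$. The resulting subgraph, with terminals $T_1$ and budget $L$, is the weighted instance. Its non-terminals of $D$ form the required set. ∎

The weighted problem is in NP. So on any minor-free class where DST is NP-hard, such as planar digraphs [9], the compression can be converted back into an instance from that class. This is the usual passage from a compression to a kernel [1, 7].

## 5 Conclusions

We have shown that DST, parameterized by the size of the solution, has a polynomial kernel on every class of digraphs excluding a minor. For classes closed under topological minors, this is best possible unless NP ⊆ coNP/poly. Combined with [11], this shows that on sparse digraphs fixed-parameter tractability extends to excluded topological minors, while polynomial kernels stop at excluded minors.

Two questions remain. First, we have not removed the dependence on $\ell$ from Theorem 12. Whether DST has a kernel polynomial in $k$ alone is still open for general planar digraphs. The obstacle is that a solution may follow a long path of terminals before it reaches the sources of that path, while Lemmas 4 and 6 need solutions with few vertices. Second, the degree of our polynomial is large and depends on $h$. It would be interesting to know whether it can be made independent of $h$.
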